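# Uniqueness of obliquely reflecting Brownian motion in a piecewise smooth cone: a short proof by Harnack's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini proved uniqueness in law for semimartingale obliquely reflecting Brownian motion in a piecewise $C^2$ cone, assuming that certain Lyapunov functions exist near the vertex. We give a short proof. An elementary pathwise estimate extends the interior Harnack inequality up to the faces and edges of the cone. Consequently, ratios of resolvents of the process killed at the vertex have limits there, and these limits determine the law of the process. The proof needs no Lyapunov functions and no condition on the reflection at the vertex, and it allows $C^1$ faces.

## 1. Introduction

### 1.1 The theorem

For $j=1,\dots,m$ let $\mathcal S_j=\{\varphi_j>0\}$ be a domain in the sphere $S^{d-1}$, where $\varphi_j\in C^1(S^{d-1})$ has nonzero gradient on $\{\varphi_j=0\}$. Let $g^j:S^{d-1}\to\mathbb R^d$ be Lipschitz and of unit length on $\partial\mathcal S_j$. Extend $\varphi_j$ and $g^j$ to $\mathbb R^d\setminus\{0\}$ so that they are constant on rays. Put
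$$\mathcal W=\{x\ne0:\ \varphi_j(x)>0\text{ for all }j\},\qquad K=\overline{\mathcal W},\qquad K^*=K\setminus\{0\}.$$
The cone $\mathcal W$ is understood to be nonempty and connected (see Section 6).

On $\{\varphi_j=0\}$ let $n^j=\nabla\varphi_j/|\nabla\varphi_j|$ be the inward normal. For $x\in\partial\mathcal W\setminus\{0\}$ let $J(x)=\{j:\varphi_j(x)=0\}$, and let $G(x)$ be the convex cone generated by the vectors $g^j(x)$, $j\in J(x)$. We assume:

- **(G1)** $g^j\cdot n^j>0$ on $\partial\mathcal S_j$.
- **(G2)** For $x\in\partial\mathcal W\setminus\{0\}$, the vectors $n^j(x)$, $j\in J(x)$, are linearly independent.
- **(G3)** For $x\in\partial\mathcal W\setminus\{0\}$, the following matrix has spectral radius less than $1$:
$$A_{ij}(x)=\frac{|g^i(x)\cdot n^j(x)|}{g^i(x)\cdot n^i(x)}-\delta_{ij},\qquad i,j\in J(x).$$

Fix $b\in\mathbb R^d$ and a nonsingular matrix $\sigma$. A *solution* is a continuous $K$-valued process $X$, on some filtered probability space, such that
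$$X_t=X_0+bt+\sigma W_t+\int_0^t\gamma_s\,d\lambda_s.\tag{1}$$
Here all processes are adapted, $W$ is a Brownian motion for the filtration, $\lambda$ is continuous and nondecreasing, and $\gamma$ has measurable paths. For $d\lambda$-almost every $t$ we require that $X_t\in\partial\mathcal W$, that $|\gamma_t|=1$, and that $\gamma_t\in G(X_t)$ if $X_t\neq0$.

**Theorem.** *Assume (G1)–(G3). Any two solutions of (1) with the same initial distribution have the same law. Every solution satisfies $\int_0^\infty\mathbf 1_{\{0\}}(X_t)\,dt=0$ almost surely. If $X_0=0$, then $\tau_r:=\inf\{t:|X_t|=r\}$ tends to $0$ almost surely as $r\downarrow0$.*

### 1.2 Previous results

Uniqueness in law was proved by Varadhan and Williams [VW] in a wedge, by Kwon and Williams [KW] in a smooth cone, by Taylor and Williams [TW] in an orthant, and by Dai and Williams [DW] in a convex polyhedron. The last three treat the vertex with the Krein–Rutman theorem, following Bass and Pardoux [BP]. Dupuis and Ishii [DI] proved pathwise uniqueness in intersections of $C^1$ domains. Their result covers our cone away from its vertex.

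For piecewise smooth cones, the best result I know is Theorem 3.6 of Costantini [C]. It has the conclusions stated above. Besides (G1)–(G3), which are its Condition 3.3(i)–(iii), it assumes:

1. The functions $\varphi_j$ are $C^2$.
2. At the vertex, $\gamma$ lies in the closed convex cone $G(0)$ generated by all directions of reflection, and some linear functional is positive on both $K^*$ and $G(0)\setminus\{0\}$ (Condition 3.3(iv)).
3. Near the vertex there is either a supersolution of the oblique derivative problem that tends to infinity, or a comparable pair of positive sub- and supersolutions that tend to zero (Condition 3.5).
4. Solutions exist for every initial distribution.

The proof in [C] is the only one I know. It passes to constrained martingale problems and uses Markov selection [CK2] and localization [CK4] for them. It then applies a reverse ergodic theorem for inhomogeneous killed Markov chains [CK3]. The hypotheses of that theorem are checked using the Lyapunov functions in item 3, a scaling limit, a coupling lemma [CK1], and an extension of the support theorem of [KW] that rests on a boundary occupation result of [KR].

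### 1.3 What is new

The proof below uses none of those tools, and it dispenses with assumptions 1–4. In particular, it proves Theorem 3.6 of [C] in full. There are three steps.

1. Near a boundary point other than the vertex, the process escapes from the boundary with probability bounded below at every small scale (Section 3).
2. This gives a Harnack inequality on whole spherical sections of $K$, and hence a ratio limit at the vertex (Section 4).
3. The ratio limit determines the resolvent of any solution, Markov or not (Section 5).

Beyond textbook stochastic calculus, we use two results: the classical interior Harnack inequality, and the theorem of [DI] away from the vertex. The latter is also the starting point of [C].

The individual devices have a history. The estimate in Lemma 2 is in the spirit of Harrison and Reiman [HR] and of the oscillation inequalities of [KaW]. The upper bound in Proposition 3 adapts the usual proof of the Carleson estimate [CFMS]; for analytic Harnack inequalities under oblique boundary conditions, see [L]. Deducing limits at an isolated singularity from a Harnack inequality on spheres is classical [GS, P]. Decomposing the resolvent along excursions from the vertex is standard in this subject and is also done in [C].

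## 2. The process killed at the vertex

We use the following result ([DI], Case 2: Remark 3.1, Theorem 5.1 and Corollary 5.2, with the published correction).

**Theorem (Dupuis–Ishii).** *Let $D$ be a finite intersection of bounded $C^1$ domains $D_i$ with inward normals $n^i$. Let $g^i$ be Lipschitz vector fields with $g^i\cdot n^i>0$ on $\partial D_i$. Suppose that (G2) and (G3) hold at each $x\in\partial D$, with $J(x)=\{i:x\in\partial D_i\}$. Then the corresponding equation (1) in $\overline D$ has a pathwise unique strong solution, which depends continuously in probability on its starting point.*

This applies to the truncated cone $\mathcal W\cap O_n$, where $O_n=\{1/n<|x|<n\}$, with normal reflection on $\partial O_n$. Indeed, the radial direction is orthogonal to every $n^j$. So (G2) persists, and the matrix in (G3) acquires an index whose row is zero, which does not change its spectral radius.

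To put the truncated cone literally in the stated form, intersect $O_n$ with the bounded $C^1$ domains
$$D_j=\big\{x\ne0:\ \varphi_j(x)>\big((|\log|x||-\log 2n)^+\big)^2\big\},$$
and patch $g^j$, outside $\overline{O_n}$, to a smooth field pointing into $D_j$.

A *killed solution* is a $K^*$-valued process that satisfies (1) on a stochastic interval $[0,\zeta)$ and, if $\zeta<\infty$, leaves every compact subset of $K^*$ before time $\zeta$. A solution started in $K^*$ and killed on reaching $0$ is an example.

**Lemma 1.** *From each $x\in K^*$ there is a killed solution. Its law $P_x$ is unique and is Borel in $x$.*

*Let $X$ be any solution or killed solution, and let $T$ be a stopping time. On the event that $X_T$ is defined and nonzero, the conditional law given $\mathcal F_T$ of $X_{T+\cdot}$, killed on reaching $0$, is $P_{X_T}$.*

*Proof.* A killed solution started in $O_n$ and stopped on leaving $O_n$ can be continued, with the same Brownian motion, to a solution in the truncated cone. So it agrees with the Dupuis–Ishii solution until it leaves $O_n$. For the same reason, the Dupuis–Ishii solutions for different $n$ agree until they leave the smaller annulus, and they patch together to a killed solution.

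Thus every killed solution is the same Borel function of its starting point and its Brownian motion. Random starting points are handled by conditioning. For the last assertion, the shifted process is a killed solution driven by $W_{T+\cdot}-W_T$, which is independent of $\mathcal F_T$. ∎

Fix $\alpha>0$ and put
$$K_r=\{x\in K:0<|x|\le r\},\qquad \Sigma_r=\{x\in K:|x|=r\}.$$
Call a bounded Borel function $u$ on $K_r$ *harmonic in $K_r$* if
$$u(x)=E_x\big[e^{-\alpha T}u(X_T);\,T<\zeta\big]\tag{2}$$
for all $x\in K_r$ and all stopping times $T\le\tau_r$. These functions form a vector space. Taking $T=\tau_r$ gives a *minimum principle*: if $u\ge0$ on $\Sigma_r$, then $u\ge0$ on $K_r$.

For bounded Borel $f$ define
$$Uf(x)=E_x\int_0^\zeta e^{-\alpha t}f(X_t)\,dt .$$
By Lemma 1, $Uf$ is harmonic in $K_r$ whenever $f$ vanishes on $K_r$.

## 3. Escape from the boundary

In this section $|b|\le1$, and no constant depends on $b$. Write $\rho(x)=\operatorname{dist}(x,\mathbb R^d\setminus\mathcal W)$. Fix $z\in\Sigma_1\cap\partial\mathcal W$ and put $J=J(z)$.

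By (G3), the vector $a=\sum_{n\ge0}A(z)^n\mathbf 1$ has positive entries and satisfies $a-A(z)a=\mathbf 1$. Hence, at $z$,
$$a_i\,g^i\cdot n^i>\sum_{j\in J\setminus\{i\}}a_j\,|g^i\cdot n^j|,\qquad i\in J.$$
Multiplying the $\varphi_j$ by positive constants, we may assume that $\nabla\varphi_j(z)=La_jn^j(z)$ for $j\in J$, with $L$ as large as we wish. By (G2) there is a unit vector $\xi$ with $\xi\cdot n^j(z)>0$ for all $j\in J$.

By continuity, there are an open ball $B=B(z,R)$ with $R\le1/4$ and constants $\eta,\Lambda>0$ with the following properties. For $j\notin J$ we have $\varphi_j>0$ on $B$. For every $i\in J$, every $y\in B$, and every choice of vectors $p_j\in\nabla\varphi_j(B)$, $j\in J$,
$$p_i\cdot\xi\ge\eta,\qquad \sum_{j\in J}|p_j|\le\Lambda,\qquad p_i\cdot g^i(y)-\sum_{j\in J\setminus\{i\}}|p_j\cdot g^i(y)|\ge1.\tag{3}$$

Put $\kappa=\eta/\Lambda\le1$. Then
$$\rho(x+t\xi)\ge\kappa t\qquad\text{if }x\in K,\ t>0,\ \overline B(x,2t)\subset B.\tag{4}$$
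Indeed, for $|h|<\kappa t$ and $j\in J$, the mean value theorem gives $\varphi_j(x+t\xi+h)\ge\eta t-\Lambda|h|>0$.

**Lemma 2.** *There is $\theta>0$ such that, whenever $x\in K$, $s>0$ and $\overline B(x,2s)\subset B$,*
$$P_x\big(X_t\in B(x,2s)\text{ for all }t\le s^2,\ \ \rho(X_{s^2})\ge\kappa s/2\big)\ge\theta.$$

*Proof.* We show that if the driving path stays close to a segment in direction $\xi$, then so does $X$. Put
$$\varepsilon=\frac{\kappa}{2(1+\Lambda)},\qquad w_t=bt+\sigma W_t-\frac ts\,\xi .$$
The process $s^{-1}w_{s^2t}$ is a Brownian motion with covariance $\sigma\sigma^T$ and with drift $sb-\xi$ of norm at most $2$. By the Cameron–Martin formula, the event $\{\sup_{t\le s^2}|w_t|\le\varepsilon s\}$ has probability at least some $\theta>0$ independent of $s$ and $b$. We work on this event.

Let $T$ be the minimum of $s^2$ and the exit time from $B(x,2s)$. Expand $\gamma$ in the vectors $g^i(X)$, $i\in J$, which are linearly independent by (3). This gives
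$$X_t=x+\frac ts\,\xi+w_t+\sum_{i\in J}\int_0^tg^i(X)\,d\ell_i,\qquad t\le T,\tag{5}$$
where $\ell_i$ is continuous and nondecreasing, starts at $0$, and increases only when $\varphi_i(X)=0$.

Fix $j\in J$ with $\ell_j(T)>0$, and let $t_j\le T$ be the last time at which $\varphi_j(X)=0$. Then $\ell_j(t_j)=\ell_j(T)$. By the mean value theorem there is $p_j\in\nabla\varphi_j(B)$ with
$$p_j\cdot(X_{t_j}-x)=-\varphi_j(x)\le0 .$$
Substituting (5) and using $p_j\cdot\xi\ge0$, we get
$$\int_0^Tp_j\cdot g^j(X)\,d\ell_j-\sum_{i\ne j}\int_0^T|p_j\cdot g^i(X)|\,d\ell_i\le|p_j|\,\varepsilon s.$$
If $\ell_j(T)=0$, this inequality holds trivially with $p_j=\nabla\varphi_j(z)$. Summing over $j$ and using (3) gives
$$\sum_{i\in J}\ell_i(T)\le\Lambda\varepsilon s.$$

By (5), therefore,
$$|X_T-x-(T/s)\xi|\le(1+\Lambda)\varepsilon s=\kappa s/2 .$$
In particular $|X_T-x|\le3s/2$, so $T=s^2$. Now (4) gives $\rho(X_{s^2})\ge\kappa s/2$. ∎

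## 4. Harnack's inequality and the ratio limit

**Proposition 3.** *There are $H<\infty$ and $r_0>0$ such that, for $r\le r_0$, every nonnegative $u$ that is harmonic in $K_{2r}$ satisfies*
$$\sup_{\Sigma_r}u\le H\inf_{\Sigma_r}u .$$

*Proof.* The process $r^{-1}X_{r^2t}$ is a killed solution with drift $rb$. So $u(r\,\cdot)$ is harmonic in $K_2$ for the parameters $rb$ and $r^2\alpha$. It thus suffices to treat $r=1$, with constants uniform over $|b|\le1$ and $0<\alpha\le1$. Below, $c$ and $C$ denote such constants, independent of $u$.

*The interior.* Let $D=\mathcal W\cap B(0,2)$. There is $C_0\ge2$, depending only on $d$ and $\sigma$, such that
$$\sup_{\overline B(y,s)}u\le C_0\inf_{\overline B(y,s)}u\qquad\text{whenever }\overline B(y,2s)\subset D.\tag{6}$$
To see this, note that $X$ is a Brownian motion with drift until its exit time $T$ from $B(y,2s)$. For continuous $\psi\ge0$, the function $f(x)=E_x[e^{-\alpha T}\psi(X_T)]$ solves
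$$\tfrac12\operatorname{tr}(\sigma\sigma^TD^2f)+b\cdot\nabla f=\alpha f$$
in that ball. So $f$ satisfies (6) by the classical Harnack inequality [GT, Theorem 8.20]. This compares the discounted exit measures from any two points of $\overline B(y,s)$. Hence it extends to Borel $\psi$, and by (2) it applies to $u$.

Fix $x_*\in D$. Since $D$ is connected, (6) gives
$$c\,u(x_*)\le u\le C\,u(x_*)\tag{7}$$
on each compact subset of $D$, with constants depending on the subset. As $\Sigma_1$ is compact, it remains to prove (7) on a neighbourhood in $K$ of each $z\in\Sigma_1\cap\partial\mathcal W$.

Fix such a $z$, use the notation of Section 3, and put
$$B'=B(z,R/2),\qquad F=\{y\in\overline B:\rho(y)\ge\kappa R/16\}.$$
The set $F$ is a compact subset of $D$.

*Lower bound.* For $x\in K\cap B'$, apply (2) at the time $T$ from the proof of Lemma 2, with $s=R/8$. This gives
$$u(x)\ge e^{-1}\theta\inf_Fu\ge c\,u(x_*).$$

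*A crude upper bound.* Let $y\in\mathcal W\cap B'$ and $y_t=y+t\xi$. For $0<t\le R/16$, the segment $[y_t,y_{2t}]$ has length $t$, and $\rho\ge\kappa t$ on it by (4). Applying (6) along it in steps of length at most $\kappa t/4$ gives
$$u(y_t)\le2^ku(y_{2t}),\qquad\text{where }2^k=C_0^{\lceil4/\kappa\rceil}.$$

Let $n$ be the least integer with $t:=2^{-n}R/8\le\rho(y)/4$. Then $n\ge1$, because $\rho(y)<R/2$, and $2^n<R/\rho(y)$ by minimality. By (6) and the doubling bound,
$$u(y)\le C_0\,u(y_t)\le C_0\,2^{kn}u(y_{R/8}).$$
Since $y_{R/8}\in F$, we obtain
$$u(y)\le C\rho(y)^{-k}u(x_*),\qquad y\in\mathcal W\cap B'.\tag{8}$$

*Upper bound.* Choose an integer $N$ with $2^k(1-\theta)^N\le1/2$. Put
$$\delta(x)=R/2-|x-z|,\qquad M=\sup_{K\cap B'}\delta^ku .$$
Then $M<\infty$ because $u$ is bounded.

Fix $x\in K\cap B'$ and let $s=\delta(x)/(4N)$. Let $T$ be the first time at which $\rho(X)\ge\kappa s/2$ or $|X-x|=2Ns$. On $\{T<\zeta\}$ we have $\delta(X_T)\ge\delta(x)/2$. We claim that
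$$P_x\big(T<\zeta,\ \rho(X_T)<\kappa s/2\big)\le(1-\theta)^N.\tag{9}$$

Let $T_0=0$, and let $T_{i+1}$ be the first time after $T_i$ at which $|X-X_{T_i}|=2s$. On the event in (9), $T_N\le T$ and $\rho(X)<\kappa s/2$ throughout $[0,T_N]$. For $i<N$ and $T_i<\infty$ we have $\overline B(X_{T_i},2s)\subset\overline B(x,2Ns)\subset B$. So, by Lemmas 1 and 2, the process enters $\{\rho\ge\kappa s/2\}$ during $[T_i,T_{i+1})$ with conditional probability at least $\theta$ given $\mathcal F_{T_i}$. This proves (9).

Now apply (2) at time $T$. Bound $u(X_T)$ by (8) if $\rho(X_T)\ge\kappa s/2$, and by the definition of $M$ otherwise:
$$u(x)\le C(\kappa s/2)^{-k}u(x_*)+(1-\theta)^N(\delta(x)/2)^{-k}M .$$
Multiplying by $\delta(x)^k=(4Ns)^k$ and taking the supremum over $x$ gives
$$M\le Cu(x_*)+M/2 .$$
Hence $u\le Cu(x_*)$ on $K\cap B(z,R/4)$, which completes the proof of (7). ∎

**Corollary 4.** *Let $u$ and $v$ be harmonic in $K_{r_1}$ for some $r_1>0$. Suppose that $v\ge0$ and that $v\not\equiv0$ on $\Sigma_r$ for every small $r$. Then $v>0$ near the vertex, and $u(x)/v(x)$ has a finite limit as $x\to0$ in $K^*$.*

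*Proof.* For small $r$, Proposition 3 gives $\inf_{\Sigma_r}v>0$. So
$$q_-(r)=\inf_{\Sigma_r}u/v\qquad\text{and}\qquad q_+(r)=\sup_{\Sigma_r}u/v$$
are finite. By the minimum principle, $q_-(r)v\le u\le q_+(r)v$ on $K_r$. Thus, as $r\downarrow0$, $q_-(r)$ increases and $q_+(r)$ decreases, both to finite limits.

Apply Proposition 3 to $v$ and to $w=u-q_-(2r)v$, which is nonnegative and harmonic in $K_{2r}$:
$$q_+(r)-q_-(2r)=\sup_{\Sigma_r}\frac wv\le H^2\inf_{\Sigma_r}\frac wv=H^2\big(q_-(r)-q_-(2r)\big).$$
The right side tends to $0$, so the two limits agree. ∎

## 5. Proof of the theorem

**Time at the vertex.** The first coordinate $Z$ of a solution $X$ is a continuous semimartingale with $\langle Z\rangle_t=(\sigma\sigma^T)_{11}t$, and $(\sigma\sigma^T)_{11}>0$. The occupation times formula [RY, Corollary VI.1.6] gives $\int_0^\infty\mathbf 1_{\{0\}}(Z_t)\,d\langle Z\rangle_t=0$. So $X$ spends zero time at $0$.

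If $X_0=0$, then $X$ vanishes on $[0,\lim_{r\downarrow0}\tau_r)$. Hence this limit is $0$.

**The resolvent.** Let $X$ be a solution with initial distribution $\nu$, and let $\vartheta_0$ be its hitting time of $0$. Fix $\alpha>0$ and define a finite measure $\mu$ on $K$ by
$$\mu(f)=E\int_{\vartheta_0}^\infty e^{-\alpha t}f(X_t)\,dt .$$
By Lemma 1,
$$E\int_0^\infty e^{-\alpha t}f(X_t)\,dt=\int_{K^*}Uf\,d\nu+\mu(f).\tag{10}$$
Taking $f=1$ shows that the mass of $\mu$ is determined by $\nu$. We have just seen that $\mu(\{0\})=0$.

For $r>0$ and $i\ge1$ put
$$S_i=\inf\{t\ge\vartheta_{i-1}:|X_t|=r\},\qquad \vartheta_i=\inf\{t\ge S_i:X_t=0\}.$$
By continuity of paths, $S_i\to\infty$. After time $\vartheta_0$, we have $|X|\le r$ outside the intervals $[S_i,\vartheta_i)$. So for bounded Borel $f\ge0$ vanishing on $\{|x|\le r\}$, Lemma 1 gives
$$\mu(f)=\sum_{i\ge1}E\big[e^{-\alpha S_i}\,Uf(X_{S_i});\,S_i<\infty\big].\tag{11}$$

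Let $\tilde X$ be another solution with initial distribution $\nu$, and let $\tilde\mu$ be its measure. We show that $\tilde\mu=\mu$. This is clear if their common mass is zero. Otherwise choose $\varepsilon>0$ so that $h=\mathbf 1_{\{|x|>\varepsilon\}}$ satisfies $\mu(h)>0$. By (11), $Uh\not\equiv0$ on $\Sigma_r$ for every $r\le\varepsilon$.

Let $f\ge0$ be bounded, Borel and zero near the vertex. By Corollary 4, the limit
$$c(f)=\lim_{x\to0}\frac{Uf(x)}{Uh(x)}$$
exists. Applying (11) to $f$ and to $h$ gives
$$|\mu(f)-c(f)\mu(h)|\le\mu(h)\,\sup_{\Sigma_r}\Big|\frac{Uf}{Uh}-c(f)\Big|\longrightarrow0\qquad(r\downarrow0).$$
Thus $\mu(f)=c(f)\mu(h)$. In the same way, $\tilde\mu(f)=c(f)\tilde\mu(h)$. So $\tilde\mu$ is a constant multiple of $\mu$ on $K^*$. Neither measure charges $0$ and their masses agree, so $\tilde\mu=\mu$.

**The law.** By (10), for bounded continuous $f$, the continuous functions $t\mapsto Ef(X_t)$ and $t\mapsto Ef(\tilde X_t)$ have the same Laplace transform. Hence any two solutions with the same initial distribution have the same one-dimensional distributions.

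We finish with the usual induction (as in [EK, Theorem 4.4.2]). Let $t_1<\dots<t_{n+1}$, and suppose that $X$ and $\tilde X$ have the same joint law at times $t_1,\dots,t_n$. Condition each process on its values at these times lying in a given Borel set of positive probability. Under the conditioned measures, $X_{t_n+\cdot}$ and $\tilde X_{t_n+\cdot}$ are solutions with the same initial distribution. They therefore have the same law at time $t_{n+1}-t_n$. So $X$ and $\tilde X$ have the same joint law at $t_1,\dots,t_{n+1}$. All finite-dimensional distributions agree, and the theorem follows. ∎

## 6. A remark on connectedness

In [C] each $\mathcal S_j$ is connected, but connectedness of their intersection is not listed as a hypothesis. It is used there implicitly: the proof of Lemma 3.22 joins an arbitrary point to a given open set by a path in $\mathcal W$. It cannot be omitted from either theorem.

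For an example, take $d=2$, $b=0$ and $\sigma=I$. In terms of the polar angle $\phi\in(-\pi,\pi]$, let
$$\mathcal S_1=\{|\phi|<\pi/6\},\qquad \mathcal S_2=\{|\phi|>\pi/12\}.$$
Then $\mathcal W$ consists of two wedges. On each boundary ray reflect in the direction $(n+x/|x|)/\sqrt2$, where $n$ is the inward normal. Conditions (G1)–(G3) hold. So do the remaining conditions of [C], with the linear functional $x_1$ and the Lyapunov function $-\log|x|$.

In each wedge, the sum of the two directions of reflection points along the bisector. By [TW] and a linear change of variables, each closed wedge therefore carries a solution started at $0$. These two solutions have different laws.
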